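# A time-averaged scattering criterion for the inhomogeneous NLS in the full intercritical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing intercritical inhomogeneous NLS for all $N\ge1$ and $0<b<\min\{2,N\}$, without symmetry assumptions. We prove that every solution bounded in $H^1$ is a free wave plus a remainder whose gradient is precompact in $L^2$. Its potential energy has a time average, which we compute exactly. If this average is below that of the ground state of the same mass, the solution scatters. If the two are equal, the solution converges exponentially to the ground state standing wave. This improves the scattering criterion of Dinh and Keraani, which requires a strict bound at every time, $N\ge2$ and $b<N/2$.

## 1. Introduction

Consider
$$iu_t+\Delta u+F(u)=0,\qquad F(u)=|x|^{-b}|u|^\alpha u,\qquad u(0)=u_0\in H^1(\mathbb R^N).\tag{1.1}$$
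Throughout we assume
$$N\ge1,\qquad 0<b<\min\{2,N\},\qquad \alpha>\tfrac{4-2b}{N},\qquad (N-2)\alpha<4-2b.\tag{1.2}$$
Put $p=\alpha+2$ and
$$M(f)=\|f\|_2^2,\quad K(f)=\|\nabla f\|_2^2,\quad P(f)=\int|x|^{-b}|f|^p,\quad E=\tfrac12K-\tfrac1pP .$$
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=F(Q)$. With $Q_\omega(x)=\omega^{(2-b)/(2\alpha)}Q(\sqrt\omega\,x)$, the standing wave $e^{i\omega t}Q_\omega$ solves (1.1). Set
$$\sigma=\frac{4-2b-(N-2)\alpha}{N\alpha+2b-4},\qquad \Theta=P(Q)M(Q)^\sigma .$$
The quantities $PM^\sigma$, $KM^\sigma$ and $EM^\sigma$ are invariant under the scaling of (1.1). A solution *scatters* if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$.

### Previous results

Dinh and Keraani [DK, Theorem 1.1] proved that a solution with maximal forward interval $[0,T^*)$ scatters if
$$\sup_{0\le t<T^*}P(u(t))M(u)^\sigma<\Theta,\qquad N\ge2,\qquad b<\min\{2,N/2\}.\tag{1.3}$$
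Criteria of this type go back to Duyckaerts and Roudenko [DR2] for $b=0$. To my knowledge, the best related results are the following.

- **Range of parameters.** Non-radial scattering below the ground state is known for the $N$ and $b$ in (1.3); see [CFGM] and also [MMZ, CC]. For $N=3$ with an added repulsive inverse-square potential, Boulaaras, Ghanmi and Saanouni obtained the supremum criterion for all $0<b<2$; see the account in [MS].
- **Dimension one.** Scattering in $H^1$ is listed as unresolved in [CLZ1]. It has since been proved in the defocusing case for odd data [CLZ2] and for non-singular coefficients [BM].
- **Threshold solutions.** At $EM^\sigma=E(Q)M(Q)^\sigma$, [DK, Theorem 1.4] gives convergence to $Q$ only along a sequence of times. Exponential convergence is known for $N=3$, $\alpha=2$ [CM, CFM].
- **Large bounded solutions.** For $b=0$, Tao split such solutions into radiation and a part with compactness properties, for radial data in the 3D cubic case [T1] and for $N\ge5$ [T2]. See [LS, SS] for weakly localized states in related models.

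### New results

**Theorem 1.** *Assume (1.2). Let $u$ be a solution with $\sup_{0\le t<T^*}P(u(t))<\infty$. Then $T^*=\infty$ and the following hold.*

**(a)** *$e^{-it\Delta}u(t)$ converges weakly in $H^1$ to some $u_+$. With $v(t)=u(t)-e^{it\Delta}u_+$, the set $\{\nabla v(t):t\ge0\}$ is precompact in $L^2$.*

**(b)** *Uniformly in $t\ge0$,*
$$\lim_{T\to\infty}\frac1T\int_t^{t+T}P(u(s))\,ds=\bar P:=\frac{4(\alpha+2)}{N\alpha+2b-4}\Big(E(u)-\tfrac12K(u_+)\Big).$$

**(c)** *Either $\bar P=0$ and $u$ scatters, or*
$$\bar P\,\big(M(u)-M(u_+)\big)^\sigma\ge\Theta.\tag{1.4}$$

**(d)** *Equality holds in (1.4) if and only if $\inf_{\theta\in\mathbb R}\|v(t)-e^{i\theta}Q_\omega\|_{H^1}\to0$ as $t\to\infty$, for some $\omega>0$.*

**(e)** *$\bar P\,M(u)^\sigma=\Theta$ if and only if, for some $\omega,c,C>0$ and $\theta\in\mathbb R$,*
$$\|u(t)-e^{i(\omega t+\theta)}Q_\omega\|_{H^1}\le Ce^{-ct}\qquad(t\ge0).\tag{1.5}$$

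The direct improvement of (1.3) follows at once from (b), (c) and (e).

**Corollary 2.** *Assume (1.2) and $\sup_{0\le t<T^*}P(u(t))<\infty$. Suppose that for some intervals $I_n\subset[0,\infty)$ with $|I_n|\to\infty$,*
$$\liminf_{n\to\infty}\frac1{|I_n|}\int_{I_n}P(u(t))M(u)^\sigma\,dt\le\Theta .$$
*If the inequality is strict, $u$ scatters. If it is an equality, (1.5) holds.*

Thus the supremum in (1.3) only has to be finite, the extra restrictions on $N$ and $b$ disappear, and the endpoint is settled.

**Corollary 3.** *Assume (1.2).*

1. *If $E(u_0)M(u_0)^\sigma<E(Q)M(Q)^\sigma$ and $K(u_0)M(u_0)^\sigma<K(Q)M(Q)^\sigma$, then $u$ scatters.*
2. *If $E(u_0)M(u_0)^\sigma=E(Q)M(Q)^\sigma$ and $u$ is bounded in $H^1$ on $[0,T^*)$, then $u$ scatters or satisfies (1.5). Boundedness is automatic if $K(u_0)M(u_0)^\sigma<K(Q)M(Q)^\sigma$.*
3. *Every $H^1$ solution of the defocusing equation $iu_t+\Delta u-F(u)=0$ scatters.*

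We do not claim that $v(t)$ is precompact in $L^2$ in general. We also do not address existence and uniqueness of the special solutions satisfying (1.5), which [CM, CFM] establish in the 3D cubic case.

### Method

Following Tao [T1], we estimate outgoing waves by Duhamel's formula from $t=+\infty$, and incoming waves by Duhamel's formula from $t=0$. The decay this requires comes from Strichartz estimates in $\{|x|>R\}$ over time intervals of length $R$, which we prove by induction on scales.

We never differentiate $F(u)$ in space. High frequencies are handled by differences in time, in the spirit of Kato [Ka]. This is why no further restriction on $b$ appears.

At the endpoint we use the virial scheme of [DR1]. We replace its spectral and modulation analysis by variations in the sharp Gagliardo–Nirenberg inequality, extending a trick of Banica [Ba].

## 2. Preliminaries

Write $U(t)=e^{it\Delta}$ and $\langle f,g\rangle=\int f\bar g$. Set
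$$\beta=\frac{N\alpha+2b}{2p}=\frac N2-\frac{N-b}p,\qquad \kappa=\beta-\frac2p,\qquad G=K-\beta P=2E-\kappa P .$$
The conditions on $\alpha$ in (1.2) say that $2/p<\beta<1$. The constant in Theorem 1(b) is $2/\kappa$, and $\sigma=(1-\beta)p/(\beta p-2)$.

Let $X=L^p(|x|^{-b}dx)$, so that $\|f\|_X^p=P(f)$. Its dual for $\langle\cdot,\cdot\rangle$ has norm $\|g\|_{X^*}=\||x|^{b/p}g\|_{p'}$. By Hölder's inequality,
$$\|F(f)\|_{X^*}=\|f\|_X^{p-1},\qquad \|F(f)-F(g)\|_{X^*}\lesssim(\|f\|_X+\|g\|_X)^\alpha\|f-g\|_X.\tag{2.1}$$

### Quoted facts

The following hold under (1.2).

**(F1)** [GS] Equation (1.1) has a unique maximal solution in $C_tH^1\cap C^1_tH^{-1}$. It conserves $M$ and $E$, and it is unbounded in $H^1$ if $T^*<\infty$. The same holds for the defocusing equation.

**(F2)** [Fa], [DK, §2.2 and Lemma 4.2] We have $K(Q)=\beta P(Q)$, $M(Q)=(1-\beta)P(Q)$, and
$$\frac{P(f)}{P(Q)}\le\Big(\frac{K(f)}{K(Q)}\Big)^{\beta p/2}\Big(\frac{M(f)}{M(Q)}\Big)^{(1-\beta)p/2}\qquad(f\in H^1).\tag{2.2}$$
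If $f$ has the same $M$, $K$ and $P$ as $Q$, then $f=e^{i\theta}Q$ for some $\theta$.

**(F3)** [DK, Lemma 4.1] The embedding $H^1\subset X$ is compact.

**(F4)** [DK, Lemma 3.1] For a smooth real vector field $Y$ with bounded derivatives and $Y(0)=0$, let
$$G_Y(f)=\int\operatorname{Re}\sum_{j,k}\partial_jY_k\,\partial_j\bar f\,\partial_kf-\frac14(\Delta\operatorname{div}Y)|f|^2-\frac1p\Big(\frac\alpha2\operatorname{div}Y+b\frac{x\cdot Y}{|x|^2}\Big)\frac{|f|^p}{|x|^b}\,dx .$$
If moreover $Y=\nabla a$ with $a\in C_c^\infty$, then solutions of (1.1) satisfy
$$\frac d{dt}\operatorname{Im}\int\bar u\,Y\cdot\nabla u=2G_Y(u).$$

If $G(f)=0$, then $K(f)/K(Q)=P(f)/P(Q)$. Hence (2.2) gives
$$f\ne0,\quad G(f)=0\quad\Longrightarrow\quad P(f)M(f)^\sigma\ge\Theta.\tag{2.3}$$

Fix a real $a\in C_c^\infty$ with $a(x)=|x|^2/2$ for $|x|\le1$. For $R\ge1$ put
$$a_R=R^2a(\cdot/R),\qquad Y_R=\nabla a_R,\qquad Z_R=x-Y_R,\qquad W_R(f)=\operatorname{Im}\int\bar f\,Y_R\cdot\nabla f .$$
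The field $Z_R$ vanishes for $|x|\le R$, and $|\nabla^kZ_R|\lesssim R^{1-k}$ for $k\ge1$. Since $G_Y=G$ for $Y=x$,
$$G=G_{Y_R}+G_{Z_R},\qquad |G_{Z_R}(f)|\lesssim\eta_R(f):=\int_{|x|>R}|\nabla f|^2+R^{-2}|f|^2+|x|^{-b}|f|^p.\tag{2.4}$$
Call a subset of $H^1$ *gradient-compact* if it is bounded and its gradients form a precompact subset of $L^2$. On such a set, $\eta_R\to0$ uniformly as $R\to\infty$.

### Linear estimates

Define $q$ and $\ell$ by $2/q=N(1/2-1/p)$ and $2/\ell=\beta$. Both lie in $(2,\infty)$.

**Lemma 4.** *Let $(r,\mathcal Y)$ be $(q,L^p)$ or $(\ell,X)$, and let $I$ be an interval containing $t_0$. Then $\|U(t)f\|_{L^r(\mathbb R;\mathcal Y)}\lesssim\|f\|_2$, and*
$$\Big\|\int_IU(-s)g(s)\,ds\Big\|_2+\Big\|\int_{t_0}^tU(t-s)g(s)\,ds\Big\|_{L^r(I;\mathcal Y)}\lesssim\|g\|_{L^{r'}(I;\mathcal Y^*)}.$$

*Proof.* By the $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality, it suffices to show $\|U(t)\|_{\mathcal Y^*\to\mathcal Y}\lesssim|t|^{-2/r}$. This is classical for $L^p$.

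For $X$ we use Lorentz spaces, as in [AT]. Let $\rho=Np/(N-b)\in(2,\infty)$. Real interpolation between the $L^2\to L^2$ and $L^1\to L^\infty$ bounds gives $\|U(t)\|_{L^{\rho',2}\to L^{\rho,2}}\lesssim|t|^{-\beta}$. Since $|x|^{-b/p}\in L^{Np/b,\infty}$, Hölder's inequality in Lorentz spaces gives $L^{\rho,2}\subset L^{\rho,p}\subset X$. By duality, $X^*\subset L^{\rho',2}$. ∎

For $f\in H^1$, the dispersive estimate and density show that, as $t\to\infty$,
$$U(t)f\to0\quad\text{weakly in }H^1\text{, and strongly in }H^1_{\rm loc}\text{ and in }X.\tag{2.5}$$

Fix $0\le\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{\lambda\in2^{\mathbb Z}}\varphi(\rho/\lambda)=1$ for $\rho>0$. Let $\varphi_\lambda$ be the Fourier multiplier with symbol $\varphi(|\xi|/\lambda)$.

Taking the Fourier transform in $\log\rho$, we can write every $g\in L^2$ as
$$\hat g(\rho\nu)=(2\pi)^{-1/2}\int_{\mathbb R}\rho^{-N/2-i\mu}g^\sharp(\mu,\nu)\,d\mu,\qquad \rho>0,\ \nu\in S^{N-1}.$$
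The map $g\mapsto g^\sharp$ is unitary onto $L^2(\mathbb R\times S^{N-1})$, where $S^0=\{\pm1\}$. Let $\Pi^\pm$ multiply $g^\sharp$ by $1_{\pm\mu>0}$. These are the outgoing and incoming projections. They are orthogonal projections, they commute with dilations, and $\Pi^++\Pi^-=1$.

The next lemma is a form of Perry's estimate [Pe].

**Lemma 5.** *If $\pm s\ge\lambda^{-2}$, then*
$$\|1_{|x|\le\lambda|s|/2}\,U(s)\varphi_\lambda\Pi^\pm g\|_X\lesssim\lambda^\beta(\lambda^2|s|)^{-2}\|g\|_2.\tag{2.6}$$
*Moreover, for each $f\in L^2$ and each $\lambda$,*
$$\|\Pi^-\varphi_\lambda U(t)f\|_2\to0\qquad(t\to+\infty).\tag{2.7}$$

*Proof.* We claim that for every $k\ge1$,
$$|U(s)\varphi_\lambda\Pi^\pm g(x)|\lesssim_k\lambda^{N/2}(\lambda^2|s|)^{-k}\|g\|_2\qquad(\pm s\ge\lambda^{-2},\ |x|\le\lambda|s|/2).$$
By scaling, take $\lambda=1$. The function on the left is a constant times
$$\int_{S^{N-1}}\int_{\pm\mu>0}g^\sharp(\mu,\nu)\int e^{i\phi(\rho)}\varphi(\rho)\rho^{N/2-1}\,d\rho\,d\mu\,d\nu,\qquad \phi=\rho\,x\cdot\nu-s\rho^2-\mu\log\rho .$$
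Since $s$ and $\mu$ have the same sign, on $[\frac12,2]$ we have $|\phi'|\ge(|s|+|\mu|)/2$ and $|\phi^{(j)}|\lesssim_j|s|+|\mu|$. Integration by parts bounds the inner integral by $C_k(|s|+|\mu|)^{-k-1}$. Cauchy–Schwarz then gives the claim.

Estimate (2.6) follows because $\|1_{|x|\le r}\|_X=Cr^{(N-b)/p}$. For $f\in C_c^\infty$, (2.7) follows from the claim and the identity $\langle\Pi^-\varphi_\lambda U(t)f,g\rangle=\langle f,U(-t)\varphi_\lambda\Pi^-g\rangle$. Density gives the general case. ∎

## 3. Estimates away from the origin

Let $u$ be as in Theorem 1. By (F1), $u$ is global and bounded in $H^1$ on $[0,\infty)$. From now on, constants may depend on this bound, and $I$ denotes a compact subinterval of $[0,\infty)$.

Write $\delta_hw(t)=w(t+h)-w(t)$. Since $u_t$ is bounded in $H^{-1}$, interpolation with the $H^1$ bound gives
$$\|\delta_hu(t)\|_2\lesssim h^{1/2}.\tag{3.1}$$
Define
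$$\|w\|_{S(I,R)}=\|w\|_{L^q(I;L^p(|x|>R))},\qquad \|g\|_{S'(I,R)}=\|g\|_{L^{q'}(I;L^{p'}(|x|>R))}.$$

**Proposition 6.** *Let $R\ge1$ and $0<h\le1$.*

1. *If $|I|\le R$, then $\|u\|_{S(I,R)}\lesssim1$ and $\|F(u)\|_{S'(I,R)}\lesssim R^{-b/2}$.*
2. *If $R\ge h^{-1/4}$ and $|I|\le h^{1/2}R$, then $\|\delta_hF(u)\|_{S'(I,R)}\lesssim h^{1/2}R^{-b/2}$.*
3. *If $|I|\le1$, then $\|\delta_hF(u)\|_{L^{\ell'}(I;X^*)}\lesssim h^{1/2}|I|^{1-\beta}$.*

*Proof.* We first record two estimates.

Suppose $w\in C(I;H^1)$ solves $iw_t+\Delta w+g=0$. Multiply $w$ by $\chi(x/R)$, where $\chi$ is smooth, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge2$. The commutator with $\Delta$ has $L^2$ norm $O(R^{-1}\|w\|_{H^1})$. Lemma 4, with Minkowski's inequality for the commutator term, gives
$$\|w\|_{S(I,2R)}\lesssim\|w\|_{L^\infty(I;L^2)}+\frac{|I|}R\|w\|_{L^\infty(I;H^1)}+\|g\|_{S'(I,R)}.\tag{3.2}$$

Next let $\gamma=\min\{\alpha,q-2\}>0$. Since $p/q=N\alpha/4$,
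$$\frac1{q'}=\frac{\gamma+1}q+\vartheta,\qquad \vartheta=\max\Big\{0,1-\frac{N\alpha}4\Big\}<\frac b2 .$$
Apply Hölder's inequality in space and time, and bound $\|u(t)\|_p^{\alpha-\gamma}$ by Sobolev embedding. For $|I|\le R$ we have $R^{-b}|I|^\vartheta\le R^{-b/2}$, so
$$\||x|^{-b}|u|^\alpha w\|_{S'(I,R)}\lesssim R^{-b/2}\|u\|_{S(I,R)}^\gamma\|w\|_{S(I,R)}.\tag{3.3}$$

*Part 1.* For $R_0\ge2$ and integers $k\ge0$, let
$$\Gamma_k=\sup\{\|u\|_{S(I,2^kR_0)}:|I|\le2^k\}.$$
An interval of length at most $2^{k+1}$ is a union of two intervals of length at most $2^k$. So Sobolev embedding and (3.2)–(3.3) with $R=2^kR_0$ give
$$\Gamma_0\le C_0,\qquad \Gamma_{k+1}\le C_0+C_0R_0^{-b/2}\Gamma_k^{1+\gamma},$$
with $C_0$ independent of $k$ and $R_0$. Fix $R_0$ so that $R_0^{-b/2}(2C_0)^{1+\gamma}\le1$. By induction, $\Gamma_k\le2C_0$ for all $k$.

If $2^kR_0\le R<2^{k+1}R_0$ and $|I|\le R$, split $I$ into at most $2R_0+1$ intervals of length at most $2^k$. This gives $\|u\|_{S(I,R)}\lesssim1$. For $R\le R_0$ the same bound follows from Sobolev embedding. The bound on $F(u)$ now follows from (3.3).

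*Part 2.* The function $z=\delta_hu$ solves $iz_t+\Delta z+\delta_hF(u)=0$, and
$$|\delta_hF(u)|\lesssim|x|^{-b}\big(|u|^\alpha+|u(\cdot+h)|^\alpha\big)|z|.$$
By Part 1 and (3.3), applied to $u$ and to $u(\cdot+h)$,
$$\|\delta_hF(u)\|_{S'(I,R)}\lesssim R^{-b/2}\|z\|_{S(I,R)}\qquad(|I|\le R).\tag{3.4}$$
For $R\ge1$ let $D(R)=\sup\{\|z\|_{S(I,R)}:|I|\le h^{1/2}R\}$. Part 1 gives $D(R)\lesssim1$. Halving intervals and using (3.1), (3.2) and (3.4), we get
$$D(2R)\lesssim h^{1/2}+R^{-b/2}D(R).$$
Induction on $k$ yields $D(R)\lesssim_kh^{1/2}+R^{-kb/2}$ for all $R\ge1$. Fix $k\ge4/b$. Then $D(R)\lesssim h^{1/2}$ for $R\ge h^{-1/4}$, and (3.4) finishes the proof.

*Part 3.* By (2.1) and Hölder's inequality in time,
$$\|\delta_hF(u)\|_{L^{\ell'}(I;X^*)}\lesssim|I|^{1-\beta}\|z\|_{L^\ell(I;X)}.$$
Lemma 4 and (3.1) then give $\|z\|_{L^\ell(I;X)}\lesssim h^{1/2}+|I|^{1-\beta}\|z\|_{L^\ell(I;X)}$. The last term can be absorbed when $|I|$ is small. By subdivision, $\|z\|_{L^\ell(I;X)}\lesssim h^{1/2}$ whenever $|I|\le1$. ∎

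## 4. Proof of Theorem 1(a)

Let $g:[0,\infty)\to X^*$ be bounded and continuous, let $t\ge0$, and let $J$ be a compact interval with $t+J\subset[0,\infty)$. Put
$$\mathcal I^\pm_\lambda(g;t,J)=\Pi^\pm\varphi_\lambda\int_JU(-s)g(t+s)\,ds .$$

**Step 1: Duhamel estimates.** Suppose $\tau\ge\lambda^{-2}$ and $J\subset\{\tau\le\pm s\le2\tau\}$. For $\psi\in L^2$,
$$\langle\mathcal I^\pm_\lambda(g;t,J),\psi\rangle=\int_J\langle g(t+s),U(s)\varphi_\lambda\Pi^\pm\psi\rangle\,ds .$$
Split the spatial integral at $|x|=\lambda\tau/2$. Use (2.6) inside and Lemma 4 outside. This gives
$$\|\mathcal I^\pm_\lambda(g;t,J)\|_2\lesssim\lambda^{\beta-4}\tau^{-1}\|g\|_{L^\infty X^*}+\|g\|_{S'(t+J,\lambda\tau/2)}.\tag{4.1}$$
We draw two consequences, both uniform in $t$ and $J$.

First, fix $\lambda$ and let $L\ge\max\{1,\lambda^{-2},2/\lambda\}$. Then
$$\|\mathcal I^\pm_\lambda(F(u);t,J)\|_2\lesssim_\lambda L^{-b/2}\qquad\text{if }J\subset\{\pm s\ge L\}.\tag{4.2}$$
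Indeed, decompose $J$ into dyadic pieces with $\tau=2^jL$, $j\ge0$. Each piece is a union of $O_\lambda(1)$ intervals of length at most $\lambda\tau/2$. By (4.1) and Proposition 6(1), it contributes $O_\lambda(\tau^{-1}+\tau^{-b/2})$. Summing in $j$ proves (4.2).

Second, let $\lambda\ge4$, $h=\lambda^{-2}$ and $\varepsilon=\min\{b/4,(1-\beta)/2\}$. Then
$$\|\mathcal I^\pm_\lambda(\delta_hF(u);t,J)\|_2\lesssim\lambda^{-1-\varepsilon}\qquad\text{if }J\subset\{\pm s\ge0\}.\tag{4.3}$$
To see this, put $\tau_0=2\lambda^{-1/2}\le1$. By Lemma 4 and Proposition 6(3), the part of $J$ with $|s|\le\tau_0$ contributes $O(\lambda^{-1}\tau_0^{1-\beta})$.

Decompose the rest into dyadic pieces with $\tau=2^j\tau_0$. For each piece, $R=\lambda\tau/2$ satisfies $R\ge h^{-1/4}$, and the piece has length at most $\tau=2h^{1/2}R$. Apply (4.1), and use Proposition 6(2) on each half of the piece. The total contribution is
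$$\lesssim\sum_{\tau=2^j\tau_0}\big(\lambda^{\beta-4}\tau^{-1}+\lambda^{-1}(\lambda\tau)^{-b/2}\big)\lesssim\lambda^{-5/2}+\lambda^{-1-b/4}.$$
This proves (4.3).

**Step 2: the radiation.** Duhamel's formula reads
$$U(-T)u(t+T)=u(t)+i\int_0^TU(-s)F(u(t+s))\,ds .$$
By (4.2), for fixed $t\ge0$ and $\lambda$, the function $\Pi^+\varphi_\lambda U(-T)u(t+T)$ converges in $L^2$ as $T\to\infty$.

Let $f$ be the difference of two weak $H^1$ limit points of $U(-T)u(T)$ as $T\to\infty$. Then $\Pi^+\varphi_\lambda U(t)f=0$ for all $t\ge0$. By (2.7),
$$\|\varphi_\lambda f\|_2=\|\Pi^-\varphi_\lambda U(t)f\|_2\to0\qquad(t\to\infty).$$
Hence $f=0$, and $U(-T)u(T)$ has a weak limit $u_+$ in $H^1$.

The remainder $v=u-U(t)u_+$ satisfies $iv_t+\Delta v+F(u)=0$ and $U(-t)v(t)\rightharpoonup0$. Apply $\Pi^-\varphi_\lambda$ to its Duhamel formula from time $0$, and $\Pi^+\varphi_\lambda$ to its Duhamel formula from $+\infty$. Adding the results gives
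$$\varphi_\lambda v(t)=\Pi^-\varphi_\lambda U(t)v(0)+i\,\mathcal I^-_\lambda(F(u);t,[-t,0])-i\lim_{T\to\infty}\mathcal I^+_\lambda(F(u);t,[0,T]),\tag{4.4}$$
where the limit is taken weakly in $L^2$. For the same reasons, (4.4) holds with $(v,F(u))$ replaced by $(\delta_hv,\delta_hF(u))$.

**Step 3: high frequencies.** Let $\lambda\ge4$ and $h=\lambda^{-2}$. By (4.3) and (4.4) for $\delta_hv$,
$$\|\varphi_\lambda\delta_hv(t)\|_2\le\|\varphi_\lambda\delta_hv(0)\|_2+C\lambda^{-1-\varepsilon}.$$
Since $F(u)$ is bounded in $X^*$, Duhamel's formula and Lemma 4 give
$$\|\delta_hv(t)-(U(h)-1)v(t)\|_2\lesssim h^{1/\ell'}=\lambda^{\beta-2}\le\lambda^{-1-\varepsilon}.$$
On the support of $\varphi(|\xi|/\lambda)$ we have $h|\xi|^2\in[\frac14,4]$, so $|e^{-ih|\xi|^2}-1|\sim1$. Therefore
$$\sup_{t\ge0}\|\varphi_\lambda v(t)\|_2\lesssim\|\varphi_\lambda v(0)\|_2+\lambda^{-1-\varepsilon}.\tag{4.5}$$

**Step 4: a fixed frequency.** Fix $\lambda$ and a large $L$. For $t\ge L$, (4.2), (4.4) and (2.7) give, in $L^2$,
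$$\varphi_\lambda v(t)=i\,\mathcal I^-_\lambda(F(u);t,[-L,0])-i\,\mathcal I^+_\lambda(F(u);t,[0,L])+O_\lambda(L^{-b/2})+o_{t\to\infty}(1).$$
By (F3) and (2.1), $\{F(u(t)):t\ge0\}$ is precompact in $X^*$. The operator $\varphi_\lambda$ is bounded from $X^*\subset H^{-1}$ to $L^2$. Hence
$$\{U(-s)\varphi_\lambda F(u(t)):|s|\le L,\ t\ge0\}$$
is precompact in $L^2$, and its closed convex hull is compact. So the two integral terms stay in a compact set depending only on $\lambda$ and $L$.

Since $L$ is arbitrary and $v$ is continuous, $\{\varphi_\lambda v(t):t\ge0\}$ is totally bounded in $L^2$. It is then totally bounded in $H^1$, because its frequencies are bounded.

**Conclusion.** By the $L^2$ bound on $v$ and (4.5), for $\Lambda\ge4$,
$$\sup_{t\ge0}\Big\|\nabla v(t)-\sum_{\Lambda^{-1}\le\lambda\le\Lambda}\nabla\varphi_\lambda v(t)\Big\|_2^2\lesssim\Lambda^{-2}+\sum_{\lambda>\Lambda}\big(\lambda^2\|\varphi_\lambda v(0)\|_2^2+\lambda^{-2\varepsilon}\big).$$
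The right side tends to $0$ as $\Lambda\to\infty$, since $v(0)\in H^1$. Together with Step 4, this proves (a). ∎

## 5. Proof of Theorem 1(b) and (c)

Set $M_*=M(u)-M(u_+)$ and $E_*=E(u)-\frac12K(u_+)$. Since $U(-t)v(t)\rightharpoonup0$ in $H^1$, the cross terms between $v(t)$ and $U(t)u_+$ in $M$ and $K$ tend to zero. With (2.5), this gives
$$M(v(t))\to M_*,\qquad E(v(t))\to E_*,\qquad P(u(t))-P(v(t))\to0.\tag{5.1}$$

**Proof of (b).** Fix $R$. Since $Y_R$ has compact support, (2.5) gives $G_{Y_R}(u(t))-G_{Y_R}(v(t))\to0$. By (2.4), (5.1) and $G=2E-\kappa P$,
$$\limsup_{t\to\infty}\big|G_{Y_R}(u(t))-2E_*+\kappa P(u(t))\big|\lesssim\sup_{t\ge0}\eta_R(v(t)).$$
By (F4), $2G_{Y_R}(u)$ is the derivative of $W_R(u)=O(R)$. All the functions involved are bounded in time, so averaging gives
$$\limsup_{T\to\infty}\ \sup_{t\ge0}\Big|2E_*-\frac\kappa T\int_t^{t+T}P(u(s))\,ds\Big|\lesssim\sup_{t\ge0}\eta_R(v(t)).$$
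By (a), the right side tends to $0$ as $R\to\infty$. This proves (b), with $\bar P=2E_*/\kappa$. ∎

Let $\Omega$ be the set of weak $H^1$ limits of sequences $u(t_n)$ with $t_n\to\infty$. If $u(t_n)\rightharpoonup f$, then $v(t_n)\rightharpoonup f$. By (a) and (F3), $\nabla v(t_n)\to\nabla f$ in $L^2$ and $v(t_n)\to f$ in $X$. Hence $\Omega$ is gradient-compact, and
$$E(f)=E_*,\qquad M(f)\le M_*\qquad(f\in\Omega).\tag{5.2}$$

The set $P(\Omega)$ is the set of limit points of the bounded continuous function $P(u(t))$ as $t\to\infty$. It is therefore a compact interval, and it contains $\bar P$.

**Proof of (c).** Suppose $\bar P>0$. Choose $f\in\Omega$ with $P(f)=\bar P$. Then $f\ne0$ and $G(f)=2E_*-\kappa\bar P=0$. By (2.3) and (5.2),
$$\Theta\le P(f)M(f)^\sigma\le\bar PM_*^\sigma,$$
which is (1.4).

Suppose now that $\bar P=0$, so that $E_*=0$. Every $f\in\Omega$ then has $K(f)=\frac2pP(f)$, and (2.2) gives $P(f)\lesssim P(f)^{\beta p/2}$. Since $\beta p/2>1$, either $P(f)=0$ or $P(f)\ge c>0$. But $P(\Omega)$ is an interval containing $0$, so $P(\Omega)=\{0\}$. With (5.1), this gives
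$$\|u(t)\|_X\to0,\qquad K(v(t))\to0.\tag{5.3}$$

It remains to prove $v(t)\to0$ in $L^2$. Since $p>\ell$, (2.1) gives
$$\|F(u)\|_{L^{\ell'}(I;X^*)}\le\|u\|_{L^\infty(I;X)}^{p-\ell}\|u\|_{L^\ell(I;X)}^{\ell-1}.$$
Let $y(T')=\|u\|_{L^\ell([T,T'];X)}$. Lemma 4 and (5.3) give $y\le C+\epsilon_T\,y^{\ell-1}$, where $C$ is independent of $T$ and $T'$, and $\epsilon_T\to0$ as $T\to\infty$. For large $T$, continuity in $T'$ and $y(T)=0$ yield $y\le2C$ for all $T'\ge T$.

Thus $F(u)\in L^{\ell'}([T,\infty);X^*)$. By Lemma 4, $U(-t)u(t)$ converges in $L^2$, necessarily to $u_+$. Together with (5.3), this shows that $v(t)\to0$ in $H^1$. ∎

## 6. Proof of Theorem 1(d) and (e)

Let
$$\mathcal T=\{f\in H^1:M(f)=M(Q),\ E(f)=E(Q)\}.$$
Since $G(Q)=0$, for $f\in\mathcal T$ we have
$$G(f)=-\kappa\big(P(f)-P(Q)\big)=-\frac{\kappa p}2\big(K(f)-K(Q)\big).\tag{6.1}$$
By (F2), $G$ vanishes on $\mathcal T$ only at the functions $e^{i\theta}Q$.

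Let $A=E+\frac12M$ be the action, so that $A'(f)=-\Delta f+f-F(f)$.

**Lemma 7.** *Uniformly for $f$ in a bounded subset of $\mathcal T$ and for $R\ge1$,*
$$\|A'(f)\|_{H^{-1}}\lesssim|G(f)|,\qquad |G_{Z_R}(f)|\lesssim\eta_R(f)^{1/2}|G(f)|.$$

*Proof.* Write (2.2) as $P(g)\le\Phi(K(g),M(g))$. The function $\Phi$ is locally bounded on $[0,\infty)^2$ and smooth near $(K(Q),M(Q))$. At that point its value is $P(Q)$, and both partial derivatives equal $p/2$ by (F2). Taylor's formula therefore gives, for $g$ in any bounded subset of $H^1$,
$$A(g)\ge A(Q)-C\big(|K(g)-K(Q)|^2+|M(g)-M(Q)|^2\big).\tag{6.2}$$

Put $d=|G(f)|$. Consider a family $f_s\in H^1$, $|s|\le s_0$, with $f_0=f$ and $s_0>0$ fixed. Suppose that $M(f_s)$, $K(f_s)$ and $P(f_s)$ are $C^2$ in $s$, with first and second derivatives $O(\eta)$, where $0\le\eta\lesssim1$. We claim that $m=\frac d{ds}A(f_s)|_{s=0}$ satisfies
$$|m|\lesssim\eta^{1/2}d.\tag{6.3}$$

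Indeed, $A(f)=A(Q)$, so (6.1) and (6.2) give
$$sm+C\eta s^2\ge A(f_s)-A(Q)\ge-C(d^2+\eta^2s^2).$$
Using both signs of $s$, we obtain $|m|\lesssim d^2/s+\eta s$ for $0<s\le s_0$. If $d=0$, let $s\to0$. If $0<d\le s_0\eta^{1/2}$, take $s=d\eta^{-1/2}$. If $d>s_0\eta^{1/2}$, use the trivial bound $|m|\lesssim\eta$. This proves (6.3).

For the first estimate, take $f_s=f+s\psi$ with $\|\psi\|_{H^1}\le1$, and $\eta=1$. The hypotheses hold because $p>2$, and $m=\operatorname{Re}\langle A'(f),\psi\rangle$.

For the second, write $Z=Z_R$ and let $DZ$ be its Jacobian matrix. Choose $s_0$, independent of $R$, with $s_0\|DZ\|_\infty\le\frac12$. For $|s|\le s_0$ the map $x\mapsto x+sZ(x)$ is a diffeomorphism of $\mathbb R^N$, and $|x+sZ(x)|\ge|x|/2$. With $J_s=\det(\mathrm{Id}+sDZ)$, define $f_s$ by
$$f_s(x+sZ(x))=J_s(x)^{-1/2}f(x).$$
Changing variables gives $M(f_s)=M(f)$ and
$$K(f_s)=\int\big|(\mathrm{Id}+sDZ)^{-\mathsf T}\big(\nabla f-\tfrac12f\,\nabla\log J_s\big)\big|^2,\qquad P(f_s)=\int|x+sZ|^{-b}J_s^{-\alpha/2}|f|^p .$$
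The integrands do not depend on $s$ for $|x|\le R$. Moreover $|Z|\lesssim|x|$, $|DZ|\lesssim1$ and $|D^2Z|\lesssim R^{-1}$. So the first two $s$-derivatives of these integrals are $O(\eta_R(f))$.

Differentiating at $s=0$ and integrating by parts once gives $m=-G_Z(f)$. Now apply (6.3) with $\eta=\eta_R(f)$. ∎

**Lemma 8.** *Let $w$ be a solution of (1.1) on $[0,\infty)$ or on $\mathbb R$, with values in a gradient-compact subset of $\mathcal T$.*

1. *If the interval is $\mathbb R$, then $w(t)=e^{i(t+\theta)}Q$ for some $\theta$.*
2. *If it is $[0,\infty)$, then $\|w(t)-e^{i(t+\theta)}Q\|_{H^1}\lesssim e^{-ct}$ for some $\theta$ and some $c>0$.*

*Proof.* If $G(w(t_0))=0$ for some $t_0$, then $w$ is a standing wave by (6.1), (F2) and uniqueness. So assume that $G(w(t))$ never vanishes. It then has constant sign. Put $d(t)=|G(w(t))|$.

By Lemma 7 and gradient-compactness, we can fix $R$ so that $|G_{Z_R}(w(t))|\le d(t)/2$ for all $t$. Then
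$$\frac d{dt}W_R(w)=2G(w)-2G_{Z_R}(w)$$
has constant sign and modulus at least $d(t)$. Also $W_R(w)=\operatorname{Re}\langle A'(w),ia_Rw\rangle$, so Lemma 7 gives $|W_R(w(t))|\lesssim_Rd(t)$. Hence
$$\int_{t_1}^{t_2}d(t)\,dt\le C\big(d(t_1)+d(t_2)\big).\tag{6.4}$$
Since $d$ is bounded, it is integrable.

In case 1, let $t_1\to-\infty$ and $t_2\to\infty$ along sequences on which $d\to0$. Then (6.4) gives $d\equiv0$, a contradiction.

In case 2, letting $t_2\to\infty$ in the same way gives $\int_t^\infty d\le Cd(t)$. Therefore $\int_t^\infty d\lesssim e^{-t/C}$.

By (1.1), $i\partial_t(e^{-it}w)=e^{-it}A'(w)$, and the right side has $H^{-1}$ norm $O(d(t))$ by Lemma 7. So there is $f\in H^1$ such that $g(t)=e^{-it}w(t)-f$ decays exponentially in $H^{-1}$. By interpolation with the $H^1$ bound and by (2.2), $g$ also decays exponentially in $L^2$ and in $X$.

Gradient-compactness gives $g(t)\to0$ in $H^1$. Thus $f\in\mathcal T$, and $G(f)=0$ because $d$ is integrable. So $f=e^{i\theta}Q$.

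Finally, $A(f+g)=A(f)$ and $A'(f)=0$. Expanding the action gives
$$\tfrac12\big(K(g)+M(g)\big)=\tfrac1p\big(P(f+g)-P(f)\big)-\operatorname{Re}\langle F(f),g\rangle\lesssim\|g\|_X^2,$$
where the last step uses (2.1). Hence $g$ decays exponentially in $H^1$. ∎

**Proof of (e).** Suppose $\bar PM(u)^\sigma=\Theta$. Then (1.4) forces $u_+=0$. By (a), the forward orbit of $u$ is gradient-compact. Rescale so that $M(u)=M(Q)$. Then $\bar P=P(Q)$, and (b) gives $E(u)=\kappa P(Q)/2=E(Q)$. Lemma 8(2) applies, and undoing the scaling gives (1.5).

Conversely, (1.5) implies $\bar P=P(Q_\omega)$ and $M(u)=M(Q_\omega)$, so $\bar PM(u)^\sigma=\Theta$. ∎

**Proof of (d).** If $v(t)$ approaches $\{e^{i\theta}Q_\omega:\theta\in\mathbb R\}$ in $H^1$, then (5.1) gives $\bar P=P(Q_\omega)$ and $M_*=M(Q_\omega)$. So (1.4) is an equality.

Conversely, assume equality and rescale so that $M_*=M(Q)$. Then $\bar P=P(Q)$ and $E_*=E(Q)$. Let $t_n\to\infty$ and $u(t_n)\rightharpoonup f$.

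By (3.1) and a diagonal argument, along a subsequence $u(t_n+t)\rightharpoonup w(t)\in\Omega$ in $H^1$ for every $t\in\mathbb R$. The convergence is strong in $X$ by (F3). By (2.1) and dominated convergence, $w$ satisfies Duhamel's formula. It is continuous in $L^2$ by (3.1), and hence in $H^1$ because $\Omega$ is gradient-compact. Thus $w$ is a solution on $\mathbb R$ with $w(0)=f$. By (5.2), $E(w)=E(Q)$ and $M(w)\le M(Q)$.

Since $\{\nabla w(t)\}$ is precompact in $L^2$ and $U(-t)\to0$ weakly, the radiation $w_+$ of $w$ is zero. Part (b), applied to $w$, shows that its mean potential energy is $P(Q)$. Part (c) then gives $M(w)\ge M(Q)$.

So $w$ takes values in $\mathcal T$, and Lemma 8(1) gives $f=e^{i\theta}Q$. Now $v(t_n)\rightharpoonup f$, $M(v(t_n))\to M(f)$ and $\nabla v(t_n)\to\nabla f$ in $L^2$. Therefore $v(t_n)\to e^{i\theta}Q$ in $H^1$. Every sequence $t_n\to\infty$ has a subsequence of this kind, which proves (d). ∎

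## 7. Proof of Corollary 3

**Parts 1 and 2.** We may assume $u\ne0$ and rescale so that $M(u)=M(Q)$. Then $E(u)\le E(Q)$.

Suppose $K(u_0)<K(Q)$ and $K(u(t))=K(Q)$ at some time $t$. Then (2.2) gives $P(u(t))\le P(Q)$, while the energy bound gives $P(u(t))\ge P(Q)$. By (F2) and uniqueness, $u$ is a standing wave, which contradicts $K(u_0)<K(Q)$. So in this case $u$ is bounded in $H^1$.

For bounded $u$, Theorem 1(b) gives $\bar P\le2E(u)/\kappa\le P(Q)$, and the last inequality is strict in Part 1. Parts (c) and (e) of the theorem finish the proof.

**Part 3.** Defocusing solutions are global and bounded in $H^1$, by conservation of $M$ and of $E=\frac12K+\frac1pP$. Sections 3 and 4 do not use the sign of the nonlinearity, so (a) and (5.1) hold with this energy.

In the virial identity, $G$ is replaced by $K+\beta P$. The proof of (b) then shows that $K(v(t))+\beta P(v(t))$ has time average zero. This quantity is comparable to $E(v(t))$, which converges to $E_*$. Hence $E_*=0$, which gives (5.3). The argument following (5.3) does not use the sign either, and it proves scattering. ∎

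## References

- [AT] L. Aloui, S. Tayachi, *Global existence and scattering for the inhomogeneous nonlinear Schrödinger equation*, arXiv:2108.02583.
- [Ba] V. Banica, *Remarks on the blow-up for the Schrödinger equation with critical mass on a plane domain*, Ann. Sc. Norm. Super. Pisa (5) 3 (2004).
- [BM] L. Baker, J. Murphy, *Scattering for the 1d NLS with inhomogeneous nonlinearities*, arXiv:2509.13438.
- [CC] L. Campos, M. Cardoso, *A virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS*, Proc. Amer. Math. Soc. 150 (2022).
- [CFGM] M. Cardoso, L. G. Farah, C. M. Guzmán, J. Murphy, *Scattering below the ground state for the intercritical non-radial inhomogeneous NLS*, arXiv:2007.06165.
- [CFM] L. Campos, L. G. Farah, J. Murphy, *Threshold solutions for the 3d cubic INLS: the energy-subcritical case*, arXiv:2601.05341.
- [CLZ1] Z.-Y. Cui, Y. Li, D. Zhao, *Decay of solutions to one-dimensional inhomogeneous nonlinear Schrödinger equations*, arXiv:2412.08272.
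- [CLZ2] Z.-Y. Cui, Y. Li, D. Zhao, *Well-posedness and scattering of odd solutions for the defocusing INLS in one dimension*, arXiv:2509.02158.
- [CM] L. Campos, J. Murphy, *Threshold solutions for the intercritical inhomogeneous NLS*, SIAM J. Math. Anal. 55 (2023), 3807–3843.
- [DK] V. D. Dinh, S. Keraani, *Long time dynamics of non-radial solutions to inhomogeneous nonlinear Schrödinger equations*, SIAM J. Math. Anal. 53 (2021). Numbering follows the arXiv version.
- [DR1] T. Duyckaerts, S. Roudenko, *Threshold solutions for the focusing 3D cubic Schrödinger equation*, Rev. Mat. Iberoam. 26 (2010), 1–56.
- [DR2] T. Duyckaerts, S. Roudenko, *Going beyond the threshold: scattering and blow-up in the focusing NLS equation*, Comm. Math. Phys. 334 (2015), 1573–1615.
- [Fa] L. G. Farah, *Global well-posedness and blow-up on the energy space for the inhomogeneous nonlinear Schrödinger equation*, J. Evol. Equ. 16 (2016), 193–208.
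- [GS] F. Genoud, C. A. Stuart, *Schrödinger equations with a spatially decaying nonlinearity: existence and stability of standing waves*, Discrete Contin. Dyn. Syst. 21 (2008), 137–186.
- [Ka] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987).
- [LS] B. Liu, A. Soffer, *The large time asymptotics of nonlinear multichannel Schrödinger equations*, arXiv:2501.07732.
- [MMZ] C. Miao, J. Murphy, J. Zheng, *Scattering for the non-radial inhomogeneous NLS*, arXiv:1912.01318.
- [MS] M. Majdoub, T. Saanouni, *Normalized ground states as sharp dynamical thresholds for the inhomogeneous NLS with an inverse-square potential*, arXiv:2610.02933.
- [Pe] P. Perry, *Mellin transforms and scattering theory I. Short range potentials*, Duke Math. J. 47 (1980).
- [SS] A. Soffer, G. Stewart, *Scattering and localized states for defocusing nonlinear Schrödinger equations with potential*, arXiv:2402.11366; *Weakly localized states of one dimensional Schrödinger equations have localized energy*, arXiv:2510.16283.
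- [T1] T. Tao, *On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation*, Dyn. Partial Differ. Equ. 1 (2004), 1–48.
- [T2] T. Tao, *A (concentration-)compact attractor for high-dimensional non-linear Schrödinger equations*, arXiv:math/0611402.
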